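\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\wt}{\widetilde}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\sP}{\mathsf{P}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Fermi gas with any number of impurities]{Green's functions of a one-dimensional Fermi gas with any number of impurities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study spin-1/2 fermions with a $\delta$-function interaction in one dimension and calculate Green's functions of the spin-down particles (impurities). For any number $M$ of impurities injected into a free Fermi gas, at any temperature and any coupling of either sign, the Green's function in the thermodynamic limit is an $M$-fold integral of Fredholm determinants of integrable operators. For repulsion and positive temperature we also treat a finite density of impurities. Every coefficient in the expansion of the Matsubara Green's function in the impurity fugacity is expressed through Fredholm determinants. The expansion converges at small fugacity and is summable to the Green's function at every polarization.
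\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the one-dimensional gas with the Hamiltonian
\begin{equation}\label{Ham}
H=\int\rmd x\,\Big(\sum_{s=\up,\dn}\partial_x\psi_s^\dagger\,\partial_x\psi_s
+2c\,\psi_\up^\dagger\psi_\up\psi_\dn^\dagger\psi_\dn\Big),
\end{equation}
where $\psi_\up,\psi_\dn$ are canonical Fermi fields and $c$ is real. We call the spin-down particles impurities, and write $N$ and $M$ for the numbers of spin-up particles and of impurities. The $M$-impurity Green's function is
\begin{equation}\label{GM}
G_M(y,y';\tau)=\big\langle \rme^{\tau H}\psi_\dn(y_M)\cdots\psi_\dn(y_1)\,
\rme^{-\tau H}\psi_\dn^\dagger(y'_1)\cdots\psi_\dn^\dagger(y'_M)\big\rangle .
\end{equation}
The average is taken in a state of the free spin-up gas, and real time $t$ corresponds to $\tau=\rmi t$. We also consider the thermal Green's function
\begin{equation}\label{Gth}
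\cG(x,\tau;z)=\frac{\Tr\big[\zeta^Nz^M\rme^{-(\beta-\tau)H}\psi_\dn(x)\,\rme^{-\tau H}\psi_\dn^\dagger(0)\big]}
{\Tr\big[\zeta^Nz^M\rme^{-\beta H}\big]},
\end{equation}
in which both components have a finite density when the fugacities $\zeta$ and $z$ are positive.

The eigenfunctions of \eqref{Ham} were obtained by McGuire \cite{McG} for $M=1$, and by Gaudin \cite{Ga} and Yang \cite{Y} for all $M$. Recher and Kohler \cite{RK} wrote them in terms of determinants; see \cite{SDS} for general $M$. Contour integral formulas for the evolution of finitely many particles were given by Guan and Andrei \cite{GA} and, for the Hubbard model, by Ishiyama, Fujimoto and Sasamoto \cite{IFS}. In these formulas the number of integrations grows with $N$.

Gamayun, Pronko and Zvonarev \cite{GPZ1} expressed $G_1$ as an integral of Fredholm determinants, for the ground state and $c>0$. In \cite{GPZ2} they extended this to positive temperature and to $c<0$, where bound states contribute a separate term. Other quantities of the single-impurity problem have since been brought to this form \cite{GLZ,GPS,SA}. These derivations sum over solutions of Bethe equations with one spin rapidity. With more than one impurity, we know of such representations only at $c=\infty$, where they go back to Izergin and Pronko \cite{IP}.

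In this paper we remove the restriction to one impurity. We first show that the propagator on the line is an $M$-fold integral of free-fermion determinants, formula \eqref{prop}. From it we obtain $G_M$ in the thermodynamic limit, for every $M$ and every real $c$, formula \eqref{main}. The determinants are those of integrable operators in the sense of \cite{IIKS}. No Bethe equations or string solutions are used, and the existence of the limit is proved. Finally, for $c>0$ we represent \eqref{Gth} at every polarization by the series \eqref{series}. This last result requires a positive temperature and $0<\re\tau<\beta$; we do not obtain a closed formula at finite impurity density.

\section{Bethe Ansatz and the many-impurity problem}

In Sections 2 and 3 the particles move on the whole line. A state is a function $\Phi(x,y)$, antisymmetric in the gas coordinates $x\in\R^N$ and in the impurity coordinates $y\in\R^M$. Unless stated otherwise, $y$ lies in $W_M=\{y_1<\dots<y_M\}$ and $x$ in $W_N$. Away from collisions $H$ is minus the Laplacian. The contact conditions are that $\Phi$ vanishes when equal spins meet, is continuous at $x_j=y_a$, and satisfies
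\begin{equation}\label{jump}
(\partial_{x_j}-\partial_{y_a})\Phi\Big|^{x_j=y_a+0}_{x_j=y_a-0}=2c\,\Phi\big|_{x_j=y_a}.
\end{equation}

Let $\hat p=-\rmi\partial_x$, let $\theta_b$ be multiplication by the indicator of $x>b$, and let $J_u$ be the operator with kernel $\rme^{\rmi u(x-s)}$ for $s<x$ and zero otherwise. For $u\in\mathbb{C}^M$ put
\begin{equation}\label{T}
\begin{aligned}
T(u,y)&=T_M\cdots T_1,& T_a&=1+cJ_{u_a}\theta_{y_a},\\
\wt T(u,y)&=\wt T_M\cdots\wt T_1,& \wt T_a&=1+c(1-\theta_{y_a})J_{u_a}.
\end{aligned}
\end{equation}
Volterra operators of this kind were used for the Bose gas by Gutkin \cite{Gu}. They produce the dressed plane waves
\[
\phi_k(x|u,y)=\int\rmd s\,T(x,s)\rme^{\rmi ks},\qquad
\wt\phi_k(x|u,y)=\int\rmd s\,\rme^{-\rmi ks}\wt T(s,x).
\]
Only integrals over finite intervals occur here. Hence these functions are entire in $k,u,c$, and stay bounded as long as $x,y,c,\im k,\im u$ do. Writing $u_\pi=(u_{\pi(1)},\dots,u_{\pi(M)})$, we define
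\begin{equation}\label{Psi}
\begin{aligned}
\Psi(x,y)&=\sum_{\pi\in S_M}\sgn\pi\;\rme^{\rmi u_\pi\cdot y}\det_{1\le j,l\le N}\phi_{k_j}(x_l|u_\pi,y),\\
\wt\Psi(x,y)&=\sum_{\pi\in S_M}\sgn\pi\;\rme^{-\rmi u_\pi\cdot y}\det_{1\le j,l\le N}\wt\phi_{k_j}(x_l|u_\pi,y).
\end{aligned}
\end{equation}
With the antisymmetric extension in $y$, one has $\wt\Psi(x,y)=\Psi(-x,-y)$.

To see that $\Psi$ is a Bethe wave function, we relate it to the determinant form of \cite{RK,SDS}. Take $u,k$ generic and put $n=N+M$. Let $D(u)$ be the $n\times n$ determinant with rows labelled by $p=u_1,\dots,u_M,k_1,\dots,k_N$, columns labelled by $\xi=y_1,\dots,y_M,x_1,\dots,x_N$, and entries
\begin{equation}\label{entry}
\rme^{\rmi p\xi}\prod_{a:\,y_a<\xi}(p-u_a-\rmi c)\prod_{a:\,y_a>\xi}(p-u_a).
\end{equation}
The row $u_a$ vanishes in all columns with $\xi<y_a$. In particular, the block of rows $u$ and columns $y$ is triangular, with determinant $\rme^{\rmi u\cdot y}\prod_{a<b}(u_b-u_a-\rmi c)(u_a-u_b)$.

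Subtract from a row $k$ the combination of rows $u_a$, with coefficients $\beta_a$, that annihilates its entries in the columns $y$. Put
\[
h_b=\prod_{a\le b}(\hat p-u_a-\rmi c)\prod_{a>b}(\hat p-u_a)\Big(\rme^{\rmi kx}-\sum_a\beta_a\rme^{\rmi u_ax}\Big),
\]
and let $r_b$ be the same expression without the factor $a=b$. The new entry in a column $x\in(y_b,y_{b+1})$ is $h_b(x)$, and that in the column $y_b$ is $r_b(y_b)=0$. Since $h_{b-1}=(\hat p-u_b)r_b$ and $h_b=h_{b-1}-\rmi c\,r_b$, we get
\[
h_b(x)=h_{b-1}(x)+c\int_{y_b}^x\rmd s\,\rme^{\rmi u_b(x-s)}h_{b-1}(s),\qquad h_0(x)=\rme^{\rmi kx}\prod_a(k-u_a).
\]
The new row is therefore $\phi_k(x|u,y)\prod_a(k-u_a)$. It follows that
\begin{equation}\label{PsiD}
\Psi=\frac{\sum_\pi\sgn\pi\;\alpha(u_\pi)D(u_\pi)}{\prod_{a\ne b}(u_a-u_b-\rmi c)\prod_{j,a}(k_j-u_a)},\qquad
\alpha(u)=\prod_{a<b}\frac{u_a-u_b-\rmi c}{u_a-u_b}.
\end{equation}
Thus, for each ordering of the particles, $\Psi$ is a combination of plane waves whose momenta are permutations of $(u,k)$.

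We now check the contact conditions. Near $x_j=y_a$ the two columns concerned are $F(p)(p-u_a-\rmi c\,\theta)\rme^{\rmi px_j}$ and $F(p)\rme^{\rmi py_a}$, with a common polynomial $F$ and $\theta$ the indicator of $x_j>y_a$. At $x_j=y_a$, write $f_1\wedge f_2$ for the determinant with these columns replaced by $F\rme^{\rmi py_a}f_1$ and $F\rme^{\rmi py_a}f_2$. Then $D=p\wedge1$ from both sides. The jump in \eqref{jump} is $-\rmi c(\rmi p\wedge1-1\wedge\rmi p)=2cD$, as required.

At $y_a=y_{a+1}$ the two columns give, in the same notation,
\[
(p-u_{a+1})\wedge(p-u_a-\rmi c)=(u_{a+1}-u_a-\rmi c)\,p\wedge1 .
\]
All other factors in the entries \eqref{entry} are symmetric in $u_a,u_{a+1}$, whereas $\alpha(u)(u_{a+1}-u_a-\rmi c)$ is antisymmetric. The factor $\sgn\pi$ restores the original order of the rows, so the terms of \eqref{PsiD} cancel in pairs. Vanishing at $x_j=x_{j+1}$ is obvious. Hence $\Psi$, and by reflection $\wt\Psi$, satisfies the contact conditions.

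We shall need two more properties. Put
\begin{equation}\label{tk}
\ft(k)=\prod_{a=1}^M\frac{k-u_a}{k-u_a-\rmi c}.
\end{equation}
\begin{enumerate}
\item[(i)] If all impurities are to the left of the gas, then $\wt\Psi=\det[\rme^{-\rmi u_ay_b}]\det[\rme^{-\rmi k_jx_l}]$.
\item[(ii)] The plane waves of $\Psi$ in which the $M$ leftmost particles carry the momenta $u$ occur only if these particles are the impurities. They then add up to $\det[\rme^{\rmi u_ay_b}]\det[\rme^{\rmi k_jx_l}]/\prod_j\ft(k_j)$.
\end{enumerate}
Property (i) is immediate from \eqref{Psi}. For (ii), the row $u_{\pi(M)}$ of $D(u_\pi)$ vanishes to the left of $y_M$, so $y_M$ must be among the $M$ leftmost particles. The terms in question then form the product of the two diagonal blocks of $D(u_\pi)$, and \eqref{PsiD} gives the stated value.

\section{Calculations for finitely many particles}

In this section we compute the kernel of $\rme^{-\tau H}$ on $L^2(W_N\times W_M)$. Assume first that $c>0$ and $\tau>0$.

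Let $\xi\in W_n$ list all coordinates in increasing order, and let $Y\subset\{1,\dots,n\}$ be the set of places occupied by impurities. A wave function becomes a function on $W_n$ with values in the space of dimension $\binom nM$ with basis $e_Y$. Let $s_j$ be the transposition $(j,j+1)$. Let $\Pi_j$ be the orthogonal projection sending $e_Y$ to $(e_Y+e_{s_jY})/2$ if $s_jY\ne Y$, and to zero otherwise. At $\xi_j=\xi_{j+1}$ the contact conditions read
\[
(1-\Pi_j)\Phi=0,\qquad \Pi_j(\partial_{j+1}-\partial_j-c)\Phi=0 .
\]
For generic $p\in\R^n$, a sum $\sum_{\sigma\in S_n}A(\sigma)\rme^{\rmi p_\sigma\cdot\xi}$ satisfies them if and only if
\begin{equation}\label{R}
A(\sigma s_j)=R_j(p_{\sigma(j)}-p_{\sigma(j+1)})A(\sigma),\qquad R_j(d)=\frac{2d}{d+\rmi c}\,\Pi_j-1 .
\end{equation}
The matrices $R_j(d)$ are symmetric, unitary for real $d$, and obey $R_j(d)R_j(-d)=1$.

For each $M$-element subset $I\subset\{1,\dots,n\}$, take $u=p_I$ and $k=p_{I^c}$ in \eqref{Psi} and \eqref{tk}. Write
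\[
\Psi_I=\sum_\sigma A_I(\sigma)\rme^{\rmi p_\sigma\cdot\xi},\qquad
\wt\Psi_I=\sum_\sigma\wt A_I(\sigma)\rme^{-\rmi p_\sigma\cdot\xi},\qquad
\ft_I=\prod_j\ft(k_j).
\]
The vectors $\wt A_I$ obey \eqref{R} with $p$ replaced by $-p$. Therefore the pairing $\wt A_J(\sigma)^{\mathsf T}A_I(\sigma)$ does not depend on $\sigma$. Choose $\sigma$ to list first $I$ and then $I^c$, each in increasing order. By (ii), $A_I(\sigma)=\ft_I^{-1}e_{\{1,\dots,M\}}$, and by (i) the same component of $\wt A_J(\sigma)$ is $\delta_{IJ}$. The pairing is thus $\delta_{IJ}/\ft_I$. There are $\binom nM$ subsets, so the vectors $A_I(\sigma)$ form a basis and
\begin{equation}\label{complete}
\sum_I\ft_I\,A_I(\sigma)\wt A_I(\sigma)^{\mathsf T}=1\qquad\text{for every }\sigma .
\end{equation}
This parallels the orthogonality of weight functions in \cite{RTV}.

Define $R_\sigma(p)$ by $A_I(\sigma)=R_\sigma(p)A_I(\mathrm{id})$ for all $I$. It is the product of the matrices \eqref{R} along any reduced word for $\sigma$. There is one factor, with argument $p_i-p_j$, for each inversion, that is, each pair $i<j$ with $\sigma^{-1}(i)>\sigma^{-1}(j)$. Expand in plane waves, use \eqref{complete}, and relabel the integration variables. This gives
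\begin{multline}\label{planch}
\frac1{n!}\int\frac{\rmd^np}{(2\pi)^n}\,\rme^{-\tau p\cdot p}\sum_I\ft_I\,\Psi_I(\xi)\wt\Psi_I(\xi')^{\mathsf T}\\
=\sum_\sigma\int\frac{\rmd^np}{(2\pi)^n}\,\rme^{-\tau p\cdot p}R_\sigma(p)\,\rme^{\rmi p_\sigma\cdot\xi-\rmi p\cdot\xi'} .
\end{multline}

We claim that \eqref{planch} is the kernel of $\rme^{-\tau H}$; the argument is the one familiar from the Bose gas \cite{TW}. Apply the right-hand side to a smooth function $f$ with compact support in $W_n$. All derivatives of $R_\sigma$ are bounded, so the result is smooth and rapidly decreasing, for $\tau\ge0$. It satisfies the heat equation and the contact conditions. It remains to show that it equals $f$ at $\tau=0$.

The term $\sigma=\mathrm{id}$ gives $f$. Let $\sigma\ne\mathrm{id}$ and put $\delta_i=\xi_{\sigma^{-1}(i)}-\xi'_i$. Since
\[
R_j(d)=2\Pi_j-1-2c\,\Pi_j\int_0^\infty\rmd s\,\rme^{(\rmi d-c)s},
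\]
the $p$-integral is supported on the vectors $\delta=-\sum s_{ij}(\mathbf e_i-\mathbf e_j)$. Here the sum is over inversions, $s_{ij}\ge0$, and $\mathbf e_i$ are the unit vectors. For $\xi,\xi'\in W_n$ every inversion has $\delta_i>\delta_j$. On the support this gives $|\delta|^2=-\sum s_{ij}(\delta_i-\delta_j)\le0$. Then $\delta=0$, contradicting $\delta_i>\delta_j$. The claim follows.

All subsets $I$ contribute equally to the left-hand side of \eqref{planch}, so the prefactor becomes $1/(N!M!)$. Symmetry in $u$ removes the sum over permutations in $\wt\Psi$, together with $1/M!$. The $k$-integrals are done by the Andr\'eief identity
\[
\frac1{N!}\int\rmd^Nk\,\det[a_l(k_j)]\det[b_l(k_j)]=\det\Big[\int\rmd k\,a_j(k)b_l(k)\Big].
\]
Fix $\eta>1+|c|$. Since $c>0$, each $u_a$ can be moved to $\R+\rmi\eta$ without meeting a pole of $\ft$. To state the outcome, we introduce the complex measure
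\begin{equation}\label{m}
\int\rmd\sm^\tau_{y,y'}\,(\cdots)=\sum_{\pi\in S_M}\sgn\pi\int_{(\R+\rmi\eta)^M}\frac{\rmd^Mu}{(2\pi)^M}\,
\rme^{-\tau u\cdot u+\rmi u_\pi\cdot y-\rmi u\cdot y'}(\cdots)
\end{equation}
and the one-particle operator
\begin{equation}\label{K}
K=T(u_\pi,y)\,E(\hat p)\,\wt T(u,y'),\qquad E(k)=\rme^{-\tau k^2}\ft(k).
\end{equation}
Its kernel is $K(x,x')=\int\frac{\rmd k}{2\pi}\,\phi_k(x|u_\pi,y)E(k)\wt\phi_k(x'|u,y')$. The propagator is then given by \eqref{prop} below.

The right-hand side of \eqref{prop} is holomorphic in the disc $|c|<\eta-1$. The left-hand side is entire in $c$, by Appendix A. Both are holomorphic in $\tau$ for $\re\tau>0$. We have proved the following.

\begin{theorem}\label{thm1}
For all $N,M\ge0$, all real $c$, and $\re\tau>0$,
\begin{equation}\label{prop}
\rme^{-\tau H}(x,y;x',y')=\int\rmd\sm^\tau_{y,y'}\det_{1\le j,l\le N}K(x_j,x'_l).
\end{equation}
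\end{theorem}

Neither the measure nor the operator $K$ depends on $N$. This is what makes the thermodynamic limit possible.

\section{Results in the thermodynamic limit}

We begin with the operator $K$, and use $T_a,\phi_k$ for the arguments $(u_\pi,y)$ and $\wt T_a,\wt\phi_k$ for $(u,y')$. Let $g_\tau=\rme^{-\tau\hat p^2}$, with kernel $g_\tau(x-x')$. For $\im u_a=\eta$, the operators $J_{u_a}$, $J_{u_a+\rmi c}$ and $g_\tau$ are convolutions with functions that are $O(\rme^{-|x|})$, and
\[
\ft(\hat p)=\prod_a(1-cJ_{u_a+\rmi c})=\prod_a(1+cJ_{u_a})^{-1}.
\]
Consider the algebra generated by these convolutions and the operators $\theta_b$. The operators with kernels $O(\rme^{-(|x|+|x'|)/2})$ form an ideal in it. For each convolution $J$ above, the ideal contains $[\theta_0,J]$, $(\theta_b-\theta_0)J$ and $J(\theta_b-\theta_0)$. Modulo the ideal, $T$ equals $1-\theta_0+\theta_0\ft^{-1}$ and $\wt T$ equals $\theta_0+(1-\theta_0)\ft^{-1}$, so $K$ equals $g_\tau$. Thus
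\begin{equation}\label{Kbound}
|K(x,x')-g_\tau(x-x')|\le C\rme^{-(|x|+|x'|)/2},
\end{equation}
uniformly in $\re u$, and locally uniformly in $y,y'$ and in $\tau$ with $\re\tau>0$.

Next we evaluate the bounded function
\[
v(q,q')=\iint\rmd x\,\rmd x'\,\rme^{-\rmi qx+\rmi q'x'}\big(K(x,x')-g_\tau(x-x')\big).
\]
Put $h_a(x)=(T_M\cdots T_{a+1}J_{u_{\pi(a)}})(x,y_a)$ and $\wt h_a(x)=(J_{u_a}\wt T_{a-1}\cdots\wt T_1)(y'_a,x)$, and define
\begin{gather*}
f_a(q)=\int\rmd x\,\rme^{-\rmi qx}h_a(x),\qquad \wt f_a(q)=\int\rmd x\,\rme^{\rmi qx}\wt h_a(x),\\
C_{ab}(q)=\int_{\R+\rmi}\frac{\rmd k}{2\pi\rmi}\,\frac{E(k)\phi_k(y_a)\wt\phi_k(y'_b)}{q-k}.
\end{gather*}
The functions $f_a,\wt f_a$ are elementary. Applying one factor of \eqref{T} at a time shows that they are polynomials in the $(q-u_b)^{-1}$. The coefficients are entire, and bounded when $\im q$ and $\im u$ are bounded.

The commutator of $\partial_x$ with $\theta_b$ is multiplication by $\delta(x-b)$. Also, $T_b$ with $b\ge a$ does not change the value of a function at $y_a$, and $\wt T_b$ with $b\le a$ does not change $\delta(x-y'_a)$. Hence
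\begin{gather*}
(\partial_x-\rmi k)\phi_k=c\sum_ah_a\,\phi_k(y_a),\qquad
(\partial_x+\rmi k)\wt\phi_k=-c\sum_a\wt\phi_k(y'_a)\,\wt h_a,\\
(\partial_x+\partial_{x'})K(x,x')=c\sum_a\big[h_a(x)K(y_a,x')-K(x,y'_a)\wt h_a(x')\big].
\end{gather*}
For $\im k=1$ the functions $\phi_k-\rme^{\rmi kx}$ and $\wt\phi_k-\rme^{-\rmi kx}$ are integrable, and the first two equations give their Fourier transforms. Moving the $k$-integral in $K$ to $\R+\rmi$, we find
\begin{equation}\label{e}
\begin{aligned}
e_a(q)&:=\int\rmd x'\,K(y_a,x')\rme^{\rmi qx'}=E(q)\phi_q(y_a)+c\sum_bC_{ab}(q)\wt f_b(q),\\
\wt e_a(q)&:=\int\rmd x\,\rme^{-\rmi qx}K(x,y'_a)=E(q)\wt\phi_q(y'_a)+c\sum_bf_b(q)C_{ba}(q).
\end{aligned}
\end{equation}
The Fourier transform of the third equation is
\begin{equation}\label{v}
v(q,q')=\frac{c}{\rmi(q-q')}\sum_{a=1}^M\big[f_a(q)e_a(q')-\wt e_a(q)\wt f_a(q')\big].
\end{equation}
This kernel is of integrable type, and its numerator vanishes at $q=q'$.

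We now put the system on a ring of length $L$. In the state of the gas, let the modes $q\in(2\pi/L)\mathbb Z$ be occupied independently with probabilities $\rho_L(q)$. Assume that, for some $\beta>0$,
\begin{equation}\label{rho}
\rho_L(q)\le C\rme^{-\beta q^2},\qquad \frac{2\pi}L\sum_q\rho_L(q)\delta_q\to\rho(q)\,\rmd q\quad\text{weakly as }L\to\infty .
\end{equation}
This covers the thermal state, $\rho(q)=(1+\zeta^{-1}\rme^{\beta q^2})^{-1}$. It also covers the ground state, for which $\rho$ is the indicator of $[-k_F,k_F]$ and $\beta$ is arbitrary.

Fredholm determinants are defined by their series
\[
\det(1+\cV)=\sum_{r\ge0}\frac1{r!}\int\rmd^rq\,\det_{1\le j,l\le r}\cV(q_j,q_l).
\]
If $|\cV(q,q')|\le a(q)b(q')$ and $\int ab\le C$, Hadamard's inequality bounds the $r$th term by $r^{r/2}C^r/r!$. This justifies the termwise limits and integrations below.

Let $0<\tau<\beta$. Appendix A writes $\rme^{-\tau H}$ as an integral over impurity paths $\omega$. For fixed $\omega$, the gas particles evolve independently with a one-particle propagator $U_\omega$. Expanding in principal minors and averaging over the occupation numbers, we see that $G_M$ on the ring is the integral over $\omega$ of
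\[
\sum_{r\ge0}\frac1{r!L^r}\sum_{q_1,\dots,q_r}\prod_{j=1}^r\rho_L(q_j)\rme^{\tau q_j^2}\det_{1\le j,l\le r}v_\omega^L(q_j,q_l).
\]
Here $v^L_\omega/L$ is the matrix of $U_\omega-g_\tau$ on the ring in the plane wave basis. By Appendix A, $v^L_\omega$ is bounded uniformly in $\omega$ and $L$. It converges uniformly in $q,q'$ to the Fourier transform $v_\omega$ of $U_\omega-g_\tau$ on the line. The total weight of impurity paths that wind around the ring tends to zero. Therefore, boundedly for $y,y'$ in compact sets,
\begin{equation}\label{limit}
G_M(y,y';\tau)\to\int\rmd\sP^\tau_{y,y'}(\omega)\,\det\Big(1+\frac{\rho(q)\rme^{\tau q^2}}{2\pi}\,v_\omega(q,q')\Big).
\end{equation}

Theorem \ref{thm1} and \eqref{FK} say that minors of every size have the same integrals for $U_\omega$ and for $K$. The Laplace expansion of the determinant of a difference then gives, for every $r$,
\begin{equation}\label{minors}
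\int\rmd\sP^\tau_{y,y'}\det_{1\le j,l\le r}(U_\omega-g_\tau)(x_j,x'_l)=\int\rmd\sm^\tau_{y,y'}\det_{1\le j,l\le r}(K-g_\tau)(x_j,x'_l).
\end{equation}
Take the Fourier transform in all variables, which is allowed by \eqref{Kbound} and \eqref{Dbound}. It follows that in \eqref{limit} we may replace $\sP$ and $v_\omega$ by $\sm$ and $v$. The resulting expression is holomorphic for $0<\re\tau<\beta$.

To pass to complex $\tau$, smear $G_M$ with $\overline{f(y)}f(y')$, where $f\in C_c^\infty(W_M)$. The state of the gas is a mixture of eigenstates, so the result is $\int\rme^{-\tau\lambda}\rmd\mu_L(\lambda)$ with a positive measure $\mu_L$ of mass $\|f\|^2$. Its first moment,
\[
\|\nabla f\|^2+2cM\|f\|^2L^{-1}\sum_q\rho_L(q),
\]
is bounded in $L$. The negative tail of $\mu_L$ is controlled by the bounds for real $\tau<\beta$. Hence the smeared functions are uniformly Lipschitz in every strip $0\le\re\tau\le\beta'<\beta$. By Vitali's theorem they converge there, including at $\re\tau=0$. Polarization extends this to two different test functions.

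For the ground state and the thermal state, the formula itself can be continued to $\tau=\rmi t$ with $t>0$. Let $\cQ$ be a contour that follows the real axis up to a point $q_0$, descends with slope $-1$ to $\im q=-1-\eta$, and then continues horizontally to $+\infty$. For the ground state take $q_0>k_F$ and put $\rho=0$ on the bent part. For the thermal state take $q_0$ so large that $\rho$ has no poles between $\cQ$ and $\R$.

For $\tau=\epsilon+\rmi t$ with small $\epsilon>0$, move first the $q$-contours to $\cQ$, then the $k$-contour to $\cQ+\rmi$, and then the $u$-contours to $\cQ+\rmi\eta$. The only singularities are at $q=k$, $q=u_a$, $q=u_a+\rmi c$ and $k=u_a+\rmi c$, and none is crossed. On the new contours $\rme^{-\tau k^2}$ and $\rme^{-\tau u_a^2}$ decay exponentially, uniformly as $\epsilon\to0$. By \eqref{e}, \eqref{v} and Cauchy's estimate near $q=q'$, we have $|v|\le C\rme^{C(|q|+|q'|)}$ uniformly in $u$ and $\epsilon$. The Gaussian decay of $\rho$ now allows us to set $\epsilon=0$. We summarize.

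\begin{theorem}\label{thm2}
Let $M\ge1$ and $c\in\R$, and assume \eqref{rho}. For $0\le\re\tau<\beta$, the function \eqref{GM} converges as $L\to\infty$, as a distribution on $W_M\times W_M$, and the limit is continuous in $\tau$. For $0<\re\tau<\beta$ the limit is
\begin{equation}\label{main}
G_M(y,y';\tau)=\sum_{\pi\in S_M}\sgn\pi\int_{(\R+\rmi\eta)^M}\frac{\rmd^Mu}{(2\pi)^M}\,
\rme^{-\tau u\cdot u+\rmi u_\pi\cdot y-\rmi u\cdot y'}\det(1+\cV),
\end{equation}
where $\cV$ acts on $\R$ with the kernel $\rho(q)\rme^{\tau q^2}v(q,q')/2\pi$, and $v$ is given by \eqref{e} and \eqref{v}. For the ground state and the thermal state, \eqref{main} also holds at real time $\tau=\rmi t$, $t>0$, with $\R$ replaced by $\cQ$ in the contours for $q$, $k$ and $u$. The integrals converge absolutely.
\end{theorem}

Negative times follow from $G_M(y,y';\bar\tau)=\overline{G_M(y',y;\tau)}$. We discuss two special cases.

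For $M=1$, $y=x$ and $y'=0$, the kernel reduces to
\begin{gather*}
\cV(q,q')=\frac{c\,\rho(q)\rme^{\tau q^2-\rmi qx}}{2\pi(q-u)(q'-u)}\,\frac{F(q)-F(q')}{q-q'},\\
F(q)=\frac{(q-u)^2\rme^{-\tau q^2+\rmi qx}}{q-u-\rmi c}
+\frac c{2\pi}\int_{\R+\rmi}\rmd k\,\frac{(k-u)\rme^{-\tau k^2+\rmi kx}}{(k-u-\rmi c)(k-q)} .
\end{gather*}
This represents the function computed in \cite{GPZ1,GPZ2} by one determinant, of the same form for both signs of $c$.

At $c=0$ we have $\cV=0$, and \eqref{main} is the free result $\det[g_\tau(y_a-y'_b)]$. To first order in $c$, for $M=1$,
\[
\cV(q,q)=\frac{c\rho(q)}{2\pi}\Big[\frac1{(q-u)^2}+\frac{\rmi x-2\tau q}{q-u}\Big].
\]
Integration by parts in $u$ turns the bracket into $-2\tau$. This reproduces the mean-field energy shift, $2c$ times the density of the gas.

\section{Results at a finite density of impurities}

Let $c,\beta,\zeta>0$. We place the system in $\Lambda=(-L,L)$ with hard walls and integer $L$, and denote \eqref{Gth} by $\cG_L$. Until the last step, $\tau\in(0,\beta)$ is real. No constant below depends on $L$.

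We first identify the coefficients of the expansion in $z$. Take the trace over the gas at fixed impurity positions $y$, and divide by the free partition function:
\begin{equation}\label{ratio}
\cG_L=\frac{\sum_M\frac{z^M}{M!}\int_{\Lambda^M}\rmd^My\,\sn_L(y)}{\sum_M\frac{z^M}{M!}\int_{\Lambda^M}\rmd^My\,\sw_L(y)}.
\end{equation}
By \eqref{FK}, $\sw_L$ and $\sn_L$ are integrals over impurity paths $\omega$ in $\Lambda$ of
\begin{equation}\label{FL}
\frac{\det(1+\zeta U^L_\omega)}{\det(1+\zeta g^L_\beta)}=\det\big(1+B_L(U^L_\omega-g^L_\beta)\big),\qquad B_L=\zeta(1+\zeta g^L_\beta)^{-1}.
\end{equation}
The superscript $L$ now refers to hard walls. For $\sw_L$ the paths join the space-time points $(y_a,0)$ to the points $(y_b,\beta)$. For $\sn_L$ there is an extra initial point $(0,0)$ and an extra final point $(x,\tau)$. Every matching of initial to final points enters with its sign. The total variation of these path measures is bounded uniformly in $y$.

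Let $\rho$ be the thermal distribution and $B=\zeta(1-\rho(\hat p))$. The kernel of $\rho(\hat p)$ is a Schwartz function of $x-x'$, and $B_L$ is obtained from $B$ by the method of images. So $B_L$ is uniformly bounded on $L^\infty$, and the kernel of $B_L-\zeta$ converges boundedly to that of $B-\zeta$. By \eqref{Dbound}, the Fredholm series of \eqref{FL} in position space converges to its analogue on the line, boundedly in $\omega$.

We can again replace paths by the variables $u$, using \eqref{minors}. For $\sn_L$ we first split the paths at time $\tau$. The Andr\'eief identity expresses the minors of a product of two propagators through those of the factors, and Theorem \ref{thm1} applies to each factor. Thus $\sw_L\to\sw$ and $\sn_L\to\sn$ almost everywhere, where
\begin{equation}\label{wn}
\begin{aligned}
\sw(y)&=\int\rmd\sm^\beta_{y,y}\,\det\big(1+B(K-g_\beta)\big),\\
\sn(y)&=\int_{W_M}\rmd^My'\int\rmd\sm^{\beta-\tau}_{y,y'}\int\rmd\sm^{\tau}_{(x,y'),(0,y)}\,\det\big(1+B(K_1K_2-g_\beta)\big).
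\end{aligned}
\end{equation}
Here $K_1$ and $K_2$ are the operators \eqref{K} attached to the first and second measure. A tuple that is not increasing is to be sorted, with the sign of the sorting permutation. For $M=0$ the measure \eqref{m} is trivial and $K=g_\tau$.

Define $\Upsilon$ recursively by
\begin{equation}\label{Ups}
\sn(y_1,\dots,y_m)=\sum_{S\subset\{1,\dots,m\}}\Upsilon(y_S)\,\sw(y_{S^c}),
\end{equation}
and define $\Upsilon_L$ in the same way. By \eqref{ratio}, the coefficient of $z^m$ in $\cG_L$ is $\frac1{m!}\int_{\Lambda^m}\Upsilon_L$. We must show that $\Upsilon_L$ decays, and that $\cG_L$ converges for complex $z$ near the positive axis.

For both purposes we use Ginibre's loop gas \cite{Gi}. By the Karlin--McGregor theorem \cite{KM}, antisymmetrization can be traded for the condition that paths of equal spin do not meet. Such paths keep their order, so in the partition function each of them closes after time $\beta$. Let $\nu$ be the measure on loops equal to $\zeta\,\rmd x\,P^\beta_{x\to x}$ for spin up and $z\,\rmd x\,P^\beta_{x\to x}$ for spin down, where $P$ is the Wiener measure of Appendix A. The partition function of an interval of integer length $\ell$ is
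\begin{equation}\label{Z}
Z_\ell(z)=\sum_{r\ge0}\frac1{r!}\int\nu(\rmd\gamma_1)\cdots\nu(\rmd\gamma_r)\prod_{i<j}\chi(\gamma_i,\gamma_j),
\end{equation}
with all loops inside the interval. For equal spins $\chi$ is the indicator that the loops do not meet. For opposite spins it is $\exp(-2c\int\delta(\gamma_i-\gamma_j)\rmd s)$. Thus $0\le\chi\le1$, and $\chi=1$ for loops with disjoint ranges.

Call an integer a \emph{cut} if it lies in the range of no loop. The weight in \eqref{Z} factorizes at every cut. We prove in Appendix B that, for $z$ in a bounded subset of $[0,\infty)$, there is $\delta>0$ such that
\begin{equation}\label{cut}
\mathrm{Prob}\{\text{none of $\ell$ given consecutive integers is a cut}\}\le C\rme^{-\delta\ell}.
\end{equation}
The same bound holds for common cuts of two independent copies of the gas.

Consider $\Upsilon_L(y_1,\dots,y_m)$ with $\max|y_a|>|x|$. There are $b\ge|x|$ and $\ell\ge(\max|y_a|-|x|)/m$ such that no $|y_a|$ lies in $(b,b+\ell)$ and some $|y_a|\ge b+\ell$. This divides the points into an inner and an outer group. Up to an error $O(\rme^{-\ell})$, we may discard impurity paths whose range is longer than $\ell/3$. The remaining paths split into inner and outer ones.

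The ratio \eqref{FL} is then the mean of $X_1X_2$ in the loop gas with $z=0$. Here $X_1,X_2\in[0,1]$ are the products of the factors $\chi$ for the inner and outer paths. Take a second, independent copy of the gas, with $X_1'$ in place of $X_1$. The covariance of $X_1$ and $X_2$ is the mean of $(X_1-X'_1)X_2$. Suppose that the copies have a common cut in the middle third of each of the two gaps. Exchanging their loops between the innermost such cuts preserves the measure and changes the sign of $(X_1-X_1')X_2$. By \eqref{cut}, the covariance is exponentially small in $\ell$.

Consequently, for every subset of the points and up to exponentially small errors,
\[
\sn_L=\sn_L(\text{inner})\,\sw_L(\text{outer}),\qquad \sw_L=\sw_L(\text{inner})\,\sw_L(\text{outer}).
\]
By \eqref{Ups}, $\Upsilon_L$ is a fixed polynomial in these bounded quantities, and it vanishes when the factorizations are exact. Hence $|\Upsilon_L(y)|\le C_m\rme^{-\delta_m\max|y_a|}$ with $\delta_m>0$. By dominated convergence, the coefficient of $z^m$ in $\cG_L$ tends to
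\begin{equation}\label{Gm}
\cG_m(x,\tau)=\frac1{m!}\int_{\R^m}\rmd^my\,\Upsilon(y).
\end{equation}

We turn to complex $z$, and use a renewal argument of Ornstein--Zernike type (cf.\ \cite{CC}). Fix $z_0\ge0$. Let $I_\ell(z)$ be the part of $Z_\ell(z)$ with no interior cut. Both are power series in $z$ with nonnegative coefficients. With $Z_0=1$, decomposition at the cuts gives
\[
\sum_{\ell\ge0}Z_\ell(z)s^\ell=\frac1{1-I(s,z)},\qquad I(s,z)=\sum_{\ell\ge1}I_\ell(z)s^\ell .
\]
Let $s_0$ be the radius of convergence on the left at $z=z_0$. It is positive because $Z_\ell\le\rme^{C\ell}$. Since $Z_{\ell+\ell'}\ge Z_\ell Z_{\ell'}$, we have $Z_\ell(z_0)\le s_0^{-\ell}$. Since $\chi\le1$, we have, for $z$ close to $z_0$,
\[
Z_\ell(|z|)\le Z_\ell(z_0)\,\rme^{C\ell|z-z_0|}\le s_0^{-\ell}\rme^{\delta\ell/8}.
\]
By \eqref{cut}, $|I_\ell(z)|\le C\rme^{-\delta\ell}Z_\ell(|z|)$. So $I(s,z)$ is holomorphic for $|s|<s_0\rme^{\delta/2}$ and $z$ near $z_0$.

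The function $1-I(s,z_0)$ has no zero in $|s|<s_0$ and must have one on $|s|=s_0$. As $I_\ell\ge0$ and $I_1>0$, the only zero in the closed disc is a simple one at $s_0$. For $z$ near $z_0$, a slightly larger disc therefore contains exactly one zero $s(z)$. By Cauchy's formula, uniformly near $z_0$,
\begin{equation}\label{renewal}
Z_\ell(z)\,s(z)^\ell\to A(z)\ne0\qquad(\ell\to\infty).
\end{equation}

In the numerator of \eqref{Gth}, the nonintersecting paths form loops and one open path $\gamma$ from $0$ to $x$. Its duration is $k\beta+\tau$, where $k$ is the absolute difference between the ranks of its two ends among the impurities. Its sign is $(-1)^k$. Hence
\begin{equation}\label{worm}
\cG_L=\sum_{k\ge0}(-z)^k\int P^{k\beta+\tau}_{0\to x}(\rmd\gamma)\,\frac{Z_{2L}(z|\gamma)}{Z_{2L}(z)} .
\end{equation}
The integral is over paths in $\Lambda$ with $\gamma(s+\beta)\ne\gamma(s)$ for all admissible $s$. The function $Z_{2L}(z|\gamma)$ is \eqref{Z} with the extra factor $\prod_i\chi(\gamma,\gamma_i)$, time being taken modulo $\beta$.

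Let $r$ be the least integer such that $\gamma$ stays in $(-r,r)$. Let $j_-$ be the last cut not exceeding $-r$, and $j_+$ the first cut not less than $r$; the walls count as cuts. With $\ell=j_+-j_-$,
\[
\frac{Z_{2L}(z|\gamma)}{Z_{2L}(z)}=\sum_{j_-,j_+}\frac{Z_{L+j_-}(z)Z_{L-j_+}(z)}{Z_{2L}(z)}\,I_{j_-,j_+}(z|\gamma),
\]
where the last factor is the weight of the loops between the two cuts. These loops cover at least $(\ell-2r)/2$ consecutive integers, so \eqref{cut} gives
\[
|I_{j_-,j_+}(z|\gamma)|\le CZ_\ell(|z|)\,\rme^{-\delta(\ell-2r)/2}.
\]
By \eqref{renewal}, each term of the sum converges as $L\to\infty$. For large $L$ and $z$ near $z_0$, it is bounded by $C\rme^{\delta r-\delta\ell/4}$. Thus the ratio converges and is at most $C\rme^{\delta r}$.

This bound is integrable in \eqref{worm}. Indeed, $\gamma(s+\beta)-\gamma(s)$ has a constant sign, so the points $0,\gamma(\beta),\dots,\gamma(k\beta)$ are monotone. The maximal deviation of each of the $k+1$ Brownian bridges from a straight line has all exponential moments. For $k\ge1$, the integral of $\rme^{\delta r}$ is therefore at most
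\[
C^{k+1}\int\rmd\xi\,\frac{|\xi|^{k-1}}{(k-1)!}\,\rme^{\delta|\xi|}g_\tau(x-\xi),
\]
which is summable against $|z|^k$. The term $k=0$ is clearly finite. We conclude that $\cG_L$ converges locally uniformly in a complex neighbourhood of $[0,\infty)$, which does not depend on $\tau$. The limit $\cG$ is holomorphic there, and its Taylor coefficients at $z=0$ are \eqref{Gm}.

Finally, let $\tau$ lie in the strip $0<\re\tau<\beta$, and let $z\ge0$. Expand \eqref{Gth} in eigenstates and apply the Cauchy--Schwarz inequality. This bounds $|\cG_L|^2$ by a product of two Green's functions with coinciding points at time $\re\tau$. These are bounded by the estimate just made, since the ratio in \eqref{worm} lies in $[0,1]$. By Vitali's theorem, $\cG_L$ converges in the whole strip.

We now use two classical facts.
\begin{itemize}
\item The cross theorem \cite{JP}: let $A_1\subset D_1$ and $A_2\subset D_2$ be compact segments in plane domains. A separately holomorphic function on $(A_1\times D_2)\cup(D_1\times A_2)$ extends holomorphically to a neighbourhood of that set.
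\item Mittag-Leffler summation \cite[\S8.10]{Ha}: if $f$ is holomorphic near $[0,z]$, with Taylor coefficients $f_m$ at $0$, then $\sum_mf_mz^m/\Gamma(1+\epsilon m)\to f(z)$ as $\epsilon\downarrow0$.
\end{itemize}
The first, with $A_1=[0,z_1]$ for any $z_1>0$ and $A_2=[\beta/3,2\beta/3]$, shows that $\cG$ is jointly holomorphic near every point with $z\ge0$ and $\tau$ in the strip. The second then gives our last result.

\begin{theorem}\label{thm3}
Let $c,\beta,\zeta>0$, $x\in\R$ and $0<\re\tau<\beta$. For every $z\ge0$, the function \eqref{Gth} with hard walls has a thermodynamic limit. The limit is analytic in $z$ and equals
\begin{equation}\label{series}
\cG(x,\tau;z)=\lim_{\epsilon\downarrow0}\sum_{m=0}^\infty\frac{z^m\,\cG_m(x,\tau)}{\Gamma(1+\epsilon m)} .
\end{equation}
For small $z$ the series converges with $\epsilon=0$. The coefficients $\cG_m$ are holomorphic in $\tau$, and for real $\tau$ they are given by \eqref{wn}, \eqref{Ups} and \eqref{Gm}.
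\end{theorem}

Since $Bg_{\beta-\tau}=\rho(\hat p)\rme^{\tau\hat p^2}$, the term $\cG_0$ is the thermal single-impurity function of \cite{GPZ2}. The first correction is
\[
\cG_1=\int\rmd y\,\big[\sn(y)-\cG_0\,\sw(y)\big].
\]
At $c=0$ this expression equals $-g_{\beta+\tau}(x)$, which is the Pauli blocking term of the ideal gas.

\section{Conclusion}

We have extended the Fredholm determinant representation of \cite{GPZ1,GPZ2} from one impurity to any number of them. The essential point is \eqref{prop}: after $M$ integrations and a sum over $M!$ permutations are taken outside, the gas evolves as a system of free fermions.

Two consequences were derived. First, $G_M$ is an $M$-fold integral of Fredholm determinants, for attraction as well as repulsion, and at real as well as imaginary time. By \eqref{v}, the associated Riemann--Hilbert problem has size $2M\times2M$. Second, determinants of the same operators give the thermal Green's function of the repulsive gas at every polarization.

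The second result is less complete than the first. It is a series, and for large $z$ we use a summation method. Its coefficients are explicit at imaginary time and are given by analytic continuation elsewhere in the strip. The real-time function is the boundary value at $\tau=\rmi t+0$, and we have not shown that this boundary value can be taken term by term. Zero temperature and attraction at a finite density of impurities are not covered.

\appendix

\section{Path integrals}

Let $\tau>0$, and let $P^\tau_{x'\to x}$ be the Wiener measure on paths from $x'$ to $x$, with total mass $g_\tau(x-x')$. Put $\sP^\tau_{y,y'}=\sum_\pi\sgn\pi\bigotimes_aP^\tau_{y'_a\to y_{\pi(a)}}$. The Feynman--Kac formula holds for $\delta$-potentials, with time integrals of $\delta$-functions understood as local times \cite{ABM}. For fixed impurity paths $\omega=(\omega_1,\dots,\omega_M)$ the gas paths are independent, so
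\begin{equation}\label{FK}
\rme^{-\tau H}(x,y;x',y')=\int\rmd\sP^\tau_{y,y'}(\omega)\det_{1\le j,l\le N}U_\omega(x_j,x'_l).
\end{equation}
Here $U_\omega$ is the propagator in the potential $2c\sum_a\delta(x-\omega_a(s))$:
\begin{multline}\label{Dyson}
(U_\omega-g_\tau)(x,x')=\sum_{r\ge1}(-2c)^r\sum_{a_1,\dots,a_r}\int_{0<s_1<\dots<s_r<\tau}\rmd^rs\;g_{\tau-s_r}(x-\xi_r)\\
\times g_{s_r-s_{r-1}}(\xi_r-\xi_{r-1})\cdots g_{s_1}(\xi_1-x'),\qquad \xi_i=\omega_{a_i}(s_i).
\end{multline}

Let $\Delta_\omega(x,x')$ be this series with $-2c$ replaced by $2|c|$. We use $g_s\le Cs^{-1/2}$, $\int g_s=1$, and
\[
\int_{0=s_0<s_1<\dots<s_{r+1}=\tau}\rmd^rs\,\prod_{i=0}^r(s_{i+1}-s_i)^{-1/2}=\frac{\pi^{(r+1)/2}\tau^{(r-1)/2}}{\Gamma((r+1)/2)} .
\]
Each of the two outer heat kernels in \eqref{Dyson} can be either bounded or integrated. This gives
\begin{equation}\label{Dbound}
\sup\Delta_\omega+\sup_{x'}\int\rmd x\,\Delta_\omega+\int\rmd x'\sup_x\Delta_\omega+\iint\rmd x\,\rmd x'\,\Delta_\omega\le C,
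\end{equation}
with $C$ independent of $\omega$ and locally bounded in $c$. In particular, \eqref{FK} is entire in $c$. The same bounds hold if one of the paths stops at an intermediate time.

On a ring of length $L\ge1$, the periodic heat kernel also has integral one and is at most $Cs^{-1/2}$ for $s\le\tau$. The series for $v^L_\omega$ differs from that for $v_\omega$ only in that the $r-1$ inner heat kernels are periodic. The outer ones become exponentials of modulus at most one. Dominated convergence shows that $v^L_\omega$ is uniformly bounded and tends to $v_\omega$ uniformly in $q,q'$.

With hard walls the heat kernel is at most $g_s$ and tends to $g_s$. So $U^L_\omega-g^L_\tau$ is dominated by $\Delta_\omega$ and converges pointwise to $U_\omega-g_\tau$.

\section{Cuts of the loop gas}

We prove \eqref{cut}. A finite point process whose density with respect to a Poisson process does not increase when a point is added is stochastically dominated by that Poisson process \cite{GK}. This applies to \eqref{Z}, because $\chi\le1$. The absence of cuts is an increasing event. It thus suffices to consider a Poisson process of loops on the line with intensity $\nu$, taken at the largest value of $z$. For two copies we use $2\nu$.

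The loops that cover $0$ have finite measure, and their diameter has all exponential moments. Let $\kappa\in(0,1)$ be the probability that $0$ is covered. Fix an integer $d$, and call a loop long if its diameter is at least $d$. Among the given integers, retain $\ell'=\lfloor\ell/d\rfloor$ with spacing $d$.

A short loop covers at most one retained integer. So these integers are covered by short loops independently, each with probability at most $\kappa$. If $X$ of them are covered by long loops, the probability that all are covered is at most $\kappa^{\ell'}\langle\kappa^{-X}\rangle$. The exponential formula for a Poisson process gives
\[
\langle\kappa^{-X}\rangle\le\rme^{\ell'\epsilon_d},\qquad
\epsilon_d=\int_{\gamma\text{ long, covering }0}\nu(\rmd\gamma)\,\kappa^{-1-\operatorname{diam}\gamma}.
\]
Since $\epsilon_d\to0$ as $d\to\infty$, we can choose $d$ with $\kappa\rme^{\epsilon_d}<1$. This proves \eqref{cut}.

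\end{document}
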